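\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark0}[theorem]{Remark}
\newtheorem{example0}[theorem]{Example}
\newenvironment{example}{\begin{example0}\rm}{\end{example0}}
\newenvironment{remark}{\begin{remark0}\rm}{\end{remark0}}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\bS}{\overline{\mathcal S}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
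\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Soc}{Soc}

\begin{document}
\title[The inverse systems of normal Gorenstein domains]{{\bf The inverse systems of normal Gorenstein domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inverse system of a Gorenstein local ring starts from one polynomial, the dual generator of an Artinian reduction. We ask which polynomials occur when the ring is a normal domain. In characteristic zero we prove that every polynomial occurs, already in dimension two, once squares of new variables are added to it. In each higher dimension we obtain the same conclusion, with an isolated singularity, for all cubics and for general forms of any degree, and we show that the leading form is always arbitrary. Applications to Hilbert functions and Poincar\'e series are given.
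\end{abstract}

\maketitle

\section{Introduction}

Since Macaulay, \cite{Mac16}, constructing an Artinian Gorenstein local $k$-algebra has been the same as choosing a polynomial $H$. The Gorenstein rings met in algebraic geometry and singularity theory are of a different kind, since they have positive dimension and are usually normal. In codimension at most three the two classes are close to each other, because the theorem of Buchsbaum and Eisenbud, \cite{BE77}, allows one to lift the equations of an Artinian algebra freely. No such tool is available in higher codimension.

\smallskip
Elias and Rossi extended Macaulay's correspondence to dimension $d$ in \cite{ER17}. The inverse system of a $d$-dimensional Gorenstein ring is generated by a family of polynomials $H_L$, $L\in\mathbb N_+^d$, and the first member $H_{{\bf 1}_d}$ is the dual generator of an Artinian reduction. Any polynomial is the first member of the inverse system of a cone over an Artinian algebra. In \cite[Section 4]{ER17} they posed the problem of characterizing the generators of the inverse systems of Gorenstein \emph{domains}.

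The related results we know concern dimension one. A finite procedure for continuing the family is given in \cite{ER21}, and Artinian reductions of sets of points are studied in \cite{Boi99}, \cite{CI12} and \cite{ER23}. There are real obstructions. An Artinian reduction of a domain is smoothable, and this fails for the algebra of a general cubic in six variables, \cite{Iar84}.

\bigskip
The aim of this paper is to show that all the obstructions on the first generator disappear after a very mild operation, the replacement of $H$ by
$$H^{(q)}=H+Y_1^{[2]}+\dots+Y_q^{[2]},$$
where the $Y_i$ are new variables. For $\deg H\ge2$ this operation changes the Hilbert function only in degree one, and it changes the Poincar\'e series by an explicit rational transformation. It is known to preserve smoothability, see \cite{CENR13} and \cite{CJN15}; deformations of more general connected sums are studied in \cite{Osz26}. Our main result is Theorem \ref{surfaces}:

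\medskip
\noindent{\it For every non-constant polynomial $H$ there is an integer $q$ such that $H^{(q)}$ is the first generator of the inverse system of a two-dimensional normal Gorenstein domain.}

\medskip
Thus a structure theorem for normal Gorenstein surface singularities of arbitrary codimension would have to account for all Artinian Gorenstein algebras. This is to be contrasted with the rational and the minimally elliptic Gorenstein singularities, whose Artinian reductions have socle degree at most two.

Adjoining variables gives normal domains of every larger dimension, but their singularities are not isolated. In Theorem \ref{higher} we construct \emph{isolated} singularities of any dimension $d\ge2$. The result covers all Gorenstein algebras of socle degree at most three and general forms of any degree. For an arbitrary form $H$ it gives a first generator with leading form $H$. We do not prove the exact analogue of Theorem \ref{surfaces} for arbitrary $H$ when $d\ge3$, see Remark \ref{open}. We also say nothing about which later generators $H_L$ can occur, or about standard graded rings.

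\smallskip
In both proofs we first build a non-reduced lift which is a complete intersection away from the closed point, and then we perturb it. The perturbation, in Section 2, is in the spirit of Elkik, \cite{Elk73}. The construction of Section 3 uses the primitive multiple curves of B\u anic\u a and Forster, \cite{BF86}, and Ferrand's doubling, \cite{Fer75}. The one of Section 4 uses abelian covers, \cite{Par91}, attached to linear codes; for the relation between codes and abelian quotient singularities see \cite{BH13}. Section 5 contains examples and applications.

\section{Inverse systems and their lifts}

Throughout the paper $k$ is an algebraically closed field of characteristic zero. The ring $P=k[x_1,\dots,x_n]$ acts by contraction on the divided power ring $\Gamma=k_{DP}[X_1,\dots,X_n]$. For a non-constant $H\in\Gamma$ we set
$$\lambda_H(f)=(f\circ H)(0),\qquad B_H=P/\ann(H).$$
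The ideal $\ann(H)$ is the largest ideal contained in $\ker\lambda_H$, and every Artinian Gorenstein local $k$-algebra other than $k$ is of the form $B_H$.

A linear functional $\Phi$ on a finite locally free algebra is a \emph{Frobenius functional} if the pairing $\Phi(ab)$ is perfect. For instance $\lambda_H$ is a Frobenius functional on $B_H$.

\begin{definition}
We say that $H$ \emph{lifts} to a $d$-dimensional complete local $k$-algebra $A$ if $A$ has a regular sequence $z_1,\dots,z_d$, which is part of a minimal system of generators of its maximal ideal, such that $A/(z_1,\dots,z_d)\cong B_H$.
\end{definition}

In this case $A=k[\![z,x]\!]/I$ is Gorenstein and $(I+(z))^\perp=\langle H\rangle$. Hence $H=H_{{\bf 1}_d}$ in the correspondence of \cite{ER17}. We will recognize the algebras $B_{H^{(q)}}$ as follows.

\begin{lemma}\label{squares}
Let $C$ be a finite $k$-algebra with a Frobenius functional $\Phi$. Suppose that $B=B_H$ is a subalgebra of $C$ and that $\Phi|_B=\lambda_H$. Let $Q=B^\perp$ and $\n=\m_B\oplus Q$. If $\Phi(abc)=0$ for all $a\in Q$ and $b,c\in\n$, then $C\cong B_{H^{(q)}}$ with $q=\dim_kQ$.
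\end{lemma}
\begin{proof}
We have $\n=\Soc(B)^\perp$, so the hypothesis gives $Q\n\subset\n$, and $\n$ is an ideal. Let $y_1,\dots,y_q$ be an orthonormal basis of $Q$. On a monomial in $x,y$ which involves some $y_i$, the functional $\Phi$ vanishes unless the monomial is $y_i^2$. This follows from orthogonality in degrees one and two, and from the hypothesis in higher degrees. Hence the surjection $k[x,y]\to C$ pulls $\Phi$ back to $\lambda_{H^{(q)}}$. Its kernel is $\ann(H^{(q)})$ because $\Phi$ is a Frobenius functional.
\end{proof}

\medskip
Let $R=k[\![z_1,\dots,z_d]\!]$, $d\ge2$, and let $\m$ be its maximal ideal.

\begin{definition}\label{model}
A $d$-dimensional \emph{model} of $H$ is an $R$-algebra $A_0$, free with basis $e_1=1,e_2,\dots,e_\ell$, such that
\begin{enumerate}
\item[(1)] $A_0/\m A_0\cong B_H$, and $e_2,\dots,e_\ell$ map to the maximal ideal of $B_H$;
\item[(2)] the fibers of $A_0$ over the primes $\mathfrak p\neq\m$ are locally complete intersections;
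\item[(3)] the coefficient of $e_1$ in $e_ie_j$ lies in $\m^2$ for all $i,j\ge2$.
\end{enumerate}
\end{definition}

We need the local Bertini theorem of Flenner, \cite[Satz 4.1]{Fle77}: if $f_1,\dots,f_t$ lie in the maximal ideal of a complete Noetherian local $k$-algebra, then a general $k$-linear combination of them lies outside $\mathfrak q^{(2)}$ for every prime $\mathfrak q\not\supset(f_1,\dots,f_t)$.

\begin{proposition}\label{perturb}
If $H$ has a $d$-dimensional model, then $H$ lifts to a $d$-dimensional normal Gorenstein domain with an isolated singularity.
\end{proposition}
\begin{proof}
Let $M$ be the affine scheme of commutative algebra structures on $k^\ell$ with unit $e_1$, and let $\mathcal U\subset M\times\mathbb A^{\ell-1}$ be the universal finite scheme. At a complete intersection algebra both $M$ and $\mathcal U$ are smooth over $k$. Indeed, a regular sequence can be lifted along a nilpotent extension of the base, and its constant terms can be adjusted so that a given point lifts too.

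The model is given by a homomorphism $a:\cO(M)\to R$. Let $\partial_1,\dots,\partial_p$ generate the module of $k$-derivations of $\cO(M)$. The homomorphism
$$a\circ\exp(c_1\partial_1)\circ\dots\circ\exp(c_p\partial_p):\ \cO(M)\longrightarrow R[\![c_1,\dots,c_p]\!]$$
defines a complete local algebra $\mathfrak A$, free over $R[\![c]\!]$, with $\mathfrak A/(c)=A_0$. Modulo $(c)$ its derivative with respect to $c_i$ is $a\circ\partial_i$, and the $\partial_i$ span the tangent space of $M$ at smooth points. By (2) and the Jacobian criterion, applied to local equations of $\mathcal U$, the ring $\mathfrak A$ is regular at every non-maximal prime containing $(c)$. So if $\mathfrak z\subset R[\![c]\!]$ defines the image of the singular locus of $\mathfrak A$, we have $\m^t\subset\mathfrak z+(c)$ for some $t\ge1$.

For $i=1,\dots,p$ in turn, we cut by a general linear combination of $c_i,z_1^{t+1},\dots,z_d^{t+1}$. This sets $c_i=\gamma_i$ with $\gamma_i\in\m^{t+1}$. We obtain a free $R$-algebra $A$ whose structure constants agree with those of $A_0$ modulo $\m^{t+1}$. By Nakayama's lemma the image of $\mathfrak z$ in $R$ contains $\m^t$. Hence $\mathfrak A$ is regular at each non-maximal prime of $A$, and by Flenner's theorem so is $A$.

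The local ring $A$ is Gorenstein of dimension $d\ge2$ with an isolated singularity, so it is a normal domain. By (3), the map $A\to R/\m^2$ which takes the coefficient of $e_1$ vanishes on $\m_A^2$. Therefore $z_1,\dots,z_d$ are linearly independent modulo $\m_A^2$.
\end{proof}

\section{Normal Gorenstein domains of dimension two}

An Artinian Gorenstein algebra need not be graded. The following filtration will replace the grading.

\begin{lemma}\label{filtration}
Let $B$ be an Artinian Gorenstein local $k$-algebra of even length. There are an odd integer $\sigma=2h+1$ and ideals
$$B=F^0\supset F^1=\m_B\supseteq F^2\supseteq\dots\supseteq F^{\sigma+1}=0$$
such that $F^iF^j\subset F^{i+j}$ and $\dim_kF^{h+1}=\frac12\dim_kB$.
\end{lemma}
\begin{proof}
Fix a Frobenius functional and let $r+1$ be the length of $B$. If $J$ is an isotropic ideal with $J\ne J^\perp$, then the socle of $J^\perp/J$ contains a non-zero isotropic vector. Otherwise this socle would be a non-degenerate line, and its orthogonal complement would be a non-zero submodule with zero socle. Hence there is a composition series $B=J_0\supset J_1\supset\dots\supset J_{r+1}=0$ with $J_i^\perp=J_{r+1-i}$.

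Set $\sigma=2^r+1$, $w_0=0$, $w_i=2^i$ for $1\le i<r/2$, and $w_{r-i}=\sigma-w_i$. Let $F^j=J_i$, where $i$ is the least index with $w_i\ge j$, and let $F^j=0$ for $j>\sigma$. Then $F^{h+1}=J_{(r+1)/2}$.

It remains to check that $J_iJ_j\subset F^{w_i+w_j}$ for $1\le i\le j$. If $i+j>r$ the product is zero. If $i+j=r$ it lies in the socle $F^\sigma$, since $\m_BJ_j\subset J_{j+1}=J_i^\perp$. If $i+j<r$ it lies in $J_{j+1}$, so we need $w_{j+1}-w_j\ge w_i$. This difference is at least $w_j$ when $j<r/2$, and it equals $w_{r-j-1}$ when $j>r/2$.
\end{proof}

We fix such a $B$, its filtration, and a Frobenius functional $\lambda$. Choose a basis $b_1,\dots,b_r$ of $\m_B$ adapted to the filtration, and let $w_i$ be the largest $j$ with $b_i\in F^j$. We write $B=P/I$ with $P=k[x_{-1},x_0,x_1,\dots,x_r]$, where $x_i\mapsto b_i$ for $i\ge1$ and $x_{-1},x_0\mapsto0$. We set $w_{-1}=w_0=1$ and $n=r+2$.

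Let $\cO=\cO_{\PP^1}$, where $\PP^1=\Proj k[z_1,z_2]$. We call \emph{shifts} of a bundle $E=\bigoplus\cO(-a_i)$ the integers $a_i$. They are the degrees of the generators of the free module $H^0_*(E)$. Notice that $\Ext^1(E,E')=0$ if no shift of $E'$ exceeds a shift of $E$.

The next proposition is the core of the construction. It places $B$ in degree zero of an algebra over $\PP^1$, and it puts all the other generators in degrees which are far apart.

\begin{proposition}\label{curve}
There are a finite locally free $\cO$-algebra $\cB$, an ideal $\cJ\subset\cB$, a $k$-algebra homomorphism $P\to H^0(\cB)$, and an $\cO$-linear map $\varphi:\cB\to\cO$ inducing $\lambda$ on $P$, with the following properties.

\noindent
(i) The completed local rings of $\Spec\cB$ at closed points are $k[\![\tau,\eps]\!]/(\eps^{\sigma+1})$, and in them $\cJ=(\eps)$.

\noindent
(ii) There is a decomposition of bundles
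$$\cB=\bigoplus_{j=0}^\sigma(\cV_j\oplus\cN_j\oplus\cG_j),\qquad \cJ^i=\bigoplus_{j\ge i}(\cV_j\oplus\cN_j\oplus\cG_j),$$
where $\cV_j$ is trivial of rank $\dim_kF^j/F^{j+1}$, $\cV_0=\cO\cdot1$ and $\cN_0=0$.

\noindent
(iii) The shifts of the $\cN_j$ are negative. If $\Theta$ is their largest absolute value, then
\begin{enumerate}
\item[(a)] each shift of $\cN_j$ is less than twice each shift of $\cN_i$, for $i<j$;
\item[(b)] each shift of $\cG_j$ exceeds $2\Theta$, and exceeds by more than $\Theta$ each shift of $\cG_i$, for $i>j$;
\item[(c)] the sum of a shift of $\cG_i$ and a shift of $\cG_{i'}$ exceeds each shift of $\cG_j$, for $j\ge i+i'$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1: the relations of $B$.}
We grade $k[v,\eps]$ by $\deg v_i=w_i$ and $\deg\eps=-1$, and we identify $P$ with its part of degree zero by $x_i=\eps^{w_i}v_i$. A non-zero $g\in P$ can be written $g=\eps^j\tilde g$ with $\eps\nmid\tilde g$. We call $j$ the order of $g$, and $g^*=\tilde g\bmod\eps$ its initial form.

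For $j=1,\dots,\sigma$ we choose elements of $I$ of order $j$ whose initial forms are a basis of the kernel of $k[v]_j\to F^j/F^{j+1}$. To each of them we attach $\theta_j\ge1$ points of $\PP^1$, all these points being distinct. Let $\cS$ be the sheaf of graded algebras which equals $\cO[v,\eps]$ away from these points, and which at a point attached to $g$, with local parameter $t$, is
$$\cO[v,\eps][\tilde g/t]=\cO[v,\eps,y]/(\tilde g-ty).$$
At such a point $\bS=\cS/\eps\cS$ is $\cO[v,y]/(g^*-ty)$. So $\bS$ is a flat sheaf of graded domains whose fibers are $n$-dimensional complete intersections. The bundle $\bS_j$ contains $k[v]_j\otimes\cO$ and has the same rank, hence its shifts are $\le0$.

At the same point $\cS_0=(\cO\otimes P)[g/t]$. Sending $g/t$ to zero we obtain a homomorphism
$$\cB'=\cS_0/\eps^{\sigma+1}\cS_{\sigma+1}\longrightarrow B\otimes\cO .$$
The $\eps$-adic filtration of $\cB'$ has quotients $\bS_0,\dots,\bS_\sigma$. The homomorphism respects the filtrations and has the filtered linear section given by $1,x_1,\dots,x_r$. Hence $\cB'=(B\otimes\cO)\oplus\cN$ as filtered bundles, where the kernel $\cN$ has quotients
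$$\cN_j=\ker\big(\bS_j\to(F^j/F^{j+1})\otimes\cO\big).$$

The chosen initial forms give a subsheaf $\bigoplus\cO(\theta_j)$ of $\cN_j$ of full rank, so the shifts of $\cN_j$ are $\le-\theta_j$. Moreover $\cN_j$ depends only on the points attached to elements of order $\le j$. We can therefore choose $\theta_1,\theta_2,\dots$ successively so that (a) holds. Then $\Ext^1(\cN_i,\cN_j)=0$ for $i<j$, and the filtration of $\cB'$ splits.

\medskip
\noindent{\bf Step 2: a curve with few sections of low degree.}
The variety $\mathcal X=\Proj\bS$ is integral of dimension $n$. Let $\mathcal X^\circ$ be the open set where $\mathcal X$ is smooth and $(v_{-1},v_0)\neq0$. Its complement has codimension at least two, since $y\ne0$ and $(v_{-1},v_0)\ne0$ at the generic points of the special fibers.

Choose $b_0>\sigma$ sufficiently divisible and $c_0$ large, so that $H^0(\bS_{b_0}(c_0))$ embeds $\mathcal X$ in a projective space. General sections $f_1,\dots,f_{n-2}$ of $\bS_{b_0}(c_0)$ cut out an integral surface $\Sigma$, flat over $\PP^1$ and smooth away from the finite set $\Sigma\setminus\mathcal X^\circ$. The algebra $\cC=\bS/(f_1,\dots,f_{n-2})$ is flat, and its fibers are two-dimensional complete intersections. Hence the graded pieces $\cR_j=H^2_{\cC_+}(\cC)_j$ of its local cohomology are bundles on $\PP^1$.

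Let $b$ be a large multiple of $2b_0$, let $c_1$ be large and even, and take general sections $u_1,u_2,u_3$ of $\bS_b(c_1)$. They have no common zero on $\Sigma$. Moreover the map
$$\gamma=(u_1,u_2,u_3):\ \cR_{-b}(-c_1)\longrightarrow\cR_0^{\oplus3}$$
is generically surjective. To see this, let $C$ be the generic fiber of $\cC$ and let $a$ be its $a$-invariant. The dual of $\gamma$ is generically the map $C_a^{\oplus3}\to C_{a+b}$ given by the $u_i$. If $b/2>a$, it is injective for the particular choice $(\xi^2,\xi\zeta,\zeta^2)$, where $\xi,\zeta$ is a regular sequence of degree $b/2$.

Now let $a_1,a_2,a_3$ be general binary forms of large even degree $c'$, and set
$$f=a_1u_1+a_2u_2+a_3u_3,\qquad c=c'+c_1.$$
By Bertini's theorem $f$ cuts on $\Sigma$ a smooth curve $Y\subset\mathcal X^\circ$. It is an ample divisor, so it is irreducible and the projection $\pi:Y\to\PP^1$ is finite. Let $e$ be the degree of $\pi$ and let $L=\cO_Y(1)$, which is a line bundle. For $0\le j\le\sigma$ we have $(\cC/f\cC)_j=\bS_j$, and local cohomology gives exact sequences
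$$0\to\bS_j\to\pi_*L^j\to\cG'_j\to0,\qquad 0\to\cG'_j\to\cR_{j-b}(-c)\stackrel{f}{\longrightarrow}\cR_j\to0 .$$
In what follows $o(c)$ refers to $c\to\infty$ with all the earlier choices fixed.

\medskip
\noindent{\bf Claim 1:} The shifts of $\cG'_j$ are at least $c-o(c)$, and those of $\cG'_0$ are at most $3c/2+o(c)$.

\noindent{\bf Proof:}
The first assertion holds because $\cG'_j\subset\cR_{j-b}(-c)$. For the second we show that $H^1(\cG'_0(m))=0$ once $m-3c'/2$ exceeds a constant. Since $H^1(\cR_{-b}(m-c))=0$, it is enough to prove that every section $\rho$ of $\cR_0(m)$ comes from a section of $\cR_{-b}(m-c)$.

Let $\beta$ be a fixed binary form which annihilates the cokernel of $\gamma$. The map $f$ is a surjection of bundles, and the global sections of $\cR_{-b}(m-c)$ surject onto its restriction to $\beta=0$. So we may assume $\rho=\beta\rho'$. The ideal $(a_1,a_2,a_3)$ contains all forms of degree $\ge3c'/2$, as one sees by specializing to $z_1^{c'},(z_1z_2)^{c'/2},z_2^{c'}$. Hence $\rho'=\sum a_i\rho_i$. The triple $(\beta\rho_1,\beta\rho_2,\beta\rho_3)$ is a section of $({\rm Im}\,\gamma)(m-c')$, and it lifts because $H^1((\ker\gamma)(m-c'))=0$. This proves the claim.

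\medskip
\noindent{\bf Step 3: separating the shifts.}
Let $\Delta$ be a general effective divisor on $Y$ of degree $\delta=\lfloor ce/(4\sigma)\rfloor$, and set
$$E_j=\pi_*\big(L^j(j\Delta)\big),\qquad\cG_j=E_j/\bS_j,\qquad0\le j\le\sigma .$$
In particular $\cG_0=\cG'_0$.

\medskip
\noindent{\bf Claim 2:} If $b$ is large, and then $c$ is large, the $\cG_j$ are bundles satisfying (b) and (c).

\noindent{\bf Proof:}
Let $1\le j\le\sigma$ and $r_j=\rk\cG'_j$. The function
$$\psi_j(m)=-\chi(\cG_j(m))=-\chi(\cG'_j(m))-j\delta=c\,(r_j+\rk\cR_j)-j\delta-r_jm+o(c)$$
is linear in $m$. Let $m_j$ be the largest integer with $\psi_j(m_j)\ge0$. The ranks of $\cR_j$ and $\bS_j$ do not depend on $b$, while $e=r_j+\rk\bS_j$ tends to infinity with $b$. So for large $b$, and then large $c$,
\begin{equation}\label{levels}
\left|\frac{m_j}{c}-\Big(1-\frac{j}{4\sigma}\Big)\right|<\frac1{16\sigma}.
\end{equation}

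In characteristic zero, vanishing to order $j$ at a general point of a curve imposes the expected number of conditions on a given linear system. By Serre duality, for $m\in\{m_j,m_j+1\}$ we get
$$h^1(E_j(m))=\max\{0,\,h^1((\pi_*L^j)(m))-j\delta\}.$$
For these $m$ we have $H^1(\bS_j(m))=0$, and $H^0(\cG'_j(m))=0$ by Claim 1 and (\ref{levels}). The formula becomes $h^1(\cG_j(m))=\max\{0,\psi_j(m)\}$. Hence
$$H^0(\cG_j(m_j))=0,\qquad H^1(\cG_j(m_j+1))=0,$$
so $\cG_j$ is a bundle with shifts in $\{m_j+1,m_j+2\}$.

Since $\Theta$ does not depend on $c$, condition (b) follows from (\ref{levels}) and Claim 1. All shifts of the $\cG_i$ exceed $2c/3$, and for $j\ge1$ those of $\cG_j$ are less than $c$. This gives (c) for $j\ge1$. For $j=0$ we have $i=i'=0$, and (c) follows from Claim 1.

\medskip
\noindent{\bf Step 4: the multiple structure.}
The shifts of all the $\bS_j$ are $\le0$, so $f_1,\dots,f_{n-2},f$ lift to homogeneous sections of the corresponding twists of $\cS/\eps^{\sigma+1}\cS$. Take the quotient by these lifts, invert $v_{-1}$ or $v_0$, and keep the part of degree zero. We obtain a multiple structure on $Y$. Since the sections form a regular sequence on $\bS$, its nilradical is locally principal and has successive quotients $L^j$, $0\le j\le\sigma$. Its completed local rings are therefore as in (i).

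We blow up the points of $\Delta$. Locally this replaces $\eps$ by $\eps/\tau$, so the local rings keep the same form and the quotients become $L^j(j\Delta)$. Let $\cB$ be the direct image on $\PP^1$ of the resulting structure sheaf, and let $\cJ$ be its nilradical. Then (i) holds and $\cJ^j/\cJ^{j+1}=E_j$.

The natural filtered homomorphism $\cB'\to\cB$ induces the inclusions $\bS_j\subset E_j$, and it defines the map $P\to H^0(\cB)$. By (b), the filtration of $\cB/\cB'$ splits, and each $\cG_j$ lifts to $\cJ^j$. Together with Step 1 this gives (ii), with $\cV_j=(F^j/F^{j+1})\otimes\cO$. Finally we define $\varphi$ as $\lambda$ on $B\otimes\cO$ and as zero on the $\cN_j$ and the $\cG_j$.
\end{proof}

\bigskip
We can now prove the main result of the paper.

\begin{theorem}\label{surfaces}
Let $H$ be any non-constant polynomial. There is an integer $q$ such that $H^{(q)}$ lifts to a complete normal Gorenstein domain of dimension two.
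\end{theorem}
\begin{proof}
Adding one square increases the length by one, so we may assume that $B=B_H$ has even length. We apply Proposition \ref{curve} with $\lambda=\lambda_H$ and we construct a two-dimensional model.

Let $\cM=\cB/\cJ^{h+1}$, and let $\cM^\vee$ be its $\cO$-dual. Since $(\cJ^{h+1})^2=0$, we have a $\cB$-linear map $\cJ^{h+1}\to\cM^\vee$ which sends $a$ to $\varphi(a\,\cdot)$. The pairs $(a,-\varphi(a\,\cdot))$, $a\in\cJ^{h+1}$, form an ideal in the trivial extension $\cB\ltimes\cM^\vee$. Let $\cA$ be the quotient. There is an exact sequence
$$0\longrightarrow\cM^\vee\longrightarrow\cA\longrightarrow\cM\longrightarrow0$$
in which $\cM^\vee$ is an ideal of square zero. The map $\Phi(a,\xi)=\varphi(a)+\xi(1)$ is well defined on $\cA$. It is a Frobenius functional, because it pairs $\cM^\vee$ perfectly with $\cM$.

\medskip
\noindent{\bf Claim 1:} The fibers of $\cA$ are locally complete intersections.

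\noindent{\bf Proof:}
By (i) the curve $\Spec\cM$ is Gorenstein, so $\cM^\vee$ is an invertible $\cM$-module. If $\eta$ is a local generator, then $\eps^{h+1}$ maps to $u\eta$ for some $u\in k[\![\tau,\eps]\!]$. The completed local rings of $\cA$ are
$$k[\![\tau,\eps,\eta]\!]/(\eps^{h+1}-u\eta,\ \eta^2).$$
These are complete intersections, and $\cA$ is flat over $\PP^1$. The claim follows.

\medskip
Let $A_0=H^0_*(\cA)$. It is a graded algebra, free over $k[z_1,z_2]$. Choose homogeneous bases of the modules $H^0_*(\cV_j)$, $H^0_*(\cN_j)$ and $H^0_*(\cG_j)$ for $j\le h$, with $1$ as the basis of $H^0_*(\cV_0)$. We denote their elements by $e_\mu$, the degree of $e_\mu$ by $d_\mu$, and its index $j$ by $o_\mu$. We say that $e_\mu$ has type $\cV$, $\cN$ or $\cG$ accordingly.

The $e_\mu$ give a basis of $H^0_*(\cM)$. Together with the dual basis $e_\mu^*$ of $H^0_*(\cM^\vee)$, where $\deg e_\mu^*=-d_\mu$, they give a basis of $A_0$. The graded algebra $C=A_0/(z_1,z_2)$ inherits a Frobenius functional $\Phi$ supported in degree zero.

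\medskip
\noindent{\bf Claim 2:} $C_0\cong B$, and $\Phi$ restricts to $\lambda$.

\noindent{\bf Proof:}
The homomorphism $P\to C_0$ pulls $\Phi$ back to $\lambda$. So its kernel is contained in $I$, and its image has dimension at least $\dim_kB$. On the other hand the basis elements of degree zero are those of type $\cV$ and their duals. Hence $\dim_kC_0=2\dim_kB/F^{h+1}=\dim_kB$.

\medskip
\noindent{\bf Claim 3:} If $\Phi$ does not vanish on the product in $C$ of three basis elements different from $1$, then all three have degree zero.

\noindent{\bf Proof:}
The three degrees add up to zero, and at most one factor is a dual element. If there is no dual factor, then by (b) no factor has type $\cG$. The three degrees are then $\le0$, so they vanish.

Otherwise the product is $e_\mu e_{\mu'}e_\nu^*$, and by (ii)
$$d_\mu+d_{\mu'}=d_\nu,\qquad o_\mu+o_{\mu'}\le o_\nu .$$
Notice that $o_\mu\ge1$ unless $e_\mu$ has type $\cG$, and the same holds for $\mu'$.

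Suppose that neither $e_\mu$ nor $e_{\mu'}$ has type $\cG$. Then $d_\nu\le0$ and $o_\mu,o_{\mu'}<o_\nu$. By (a), $e_\nu$ cannot have type $\cN$, so the three degrees vanish.

Suppose that $e_\mu$ has type $\cG$. Then $d_\nu>0$ by (b), so $e_\nu$ has type $\cG$. If $e_{\mu'}$ has type $\cG$ as well, we contradict (c). If it does not, then $o_\nu>o_\mu$ and $d_\nu\ge d_\mu-\Theta$, which contradicts (b). This proves the claim.

\medskip
The orthogonal complement of $C_0$ is $\bigoplus_{m\ne0}C_m$. The basis elements of degree zero other than $1$ are nilpotent, so they span $\m_B$. By Claim 3 and Lemma \ref{squares} we get $C\cong B_{H^{(q)}}$ for some $q$.

Thus $A_0\otimes_{k[z]}R$ satisfies condition (1) of Definition \ref{model}, and it satisfies (2) by Claim 1. The homomorphism $A_0\to H^0_*(\cB/\cJ)$ kills all the basis elements except $1$ and those in $\cG_0$, and the latter have positive degree. This gives (3). We conclude by Proposition \ref{perturb}.
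\end{proof}

\section{Isolated singularities of higher dimension}

In the previous section the ring $A_0$ was Cohen--Macaulay because bundles on $\PP^1$ split. In higher dimension we obtain this property by working inside a complete intersection.

\begin{lemma}\label{diagonal}
Let $H$ be a form of degree $s\ge2$. There is a $\mathbb Z^2$-graded Artinian local complete intersection $D$, with socle in degree $(s,0)$, such that $D_{(0,0)}=k$, $D_{(j,0)}=0$ for $j\notin[0,s]$, and the Gorenstein algebra $C=\bigoplus_jD_{(j,0)}$ has the following properties.

\noindent
(i) If $s\ge3$, then $C\cong B_{H+G}$, where $G$ is a polynomial in more variables with $\deg G<s$.

\noindent
(ii) If $\ann(H)$ contains no non-zero form of degree $\le s/2$, then $C\cong B_{H^{(q)}}$ for some $q\ge0$.
\end{lemma}
\begin{proof}
Write $s=2h+1-\delta$ with $\delta\in\{0,1\}$. Let $D'=k[v_1,\dots,v_n]/(v_1^{s+1},\dots,v_n^{s+1})$ and
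$$u=\sum_{|\alpha|=s}\lambda_H(x^\alpha)\,v_1^{s-\alpha_1}\cdots v_n^{s-\alpha_n}.$$
The degree of $u$ is $\tau=(n-1)s$. We define
$$D=D'[\eps,\eta]/(\eps^{h+1}-u\eta\eps^\delta,\ \eta^2),$$
with $\deg v_i=(1,-1)$, $\deg\eps=(0,1)$ and $\deg\eta=(-\tau,\ \tau+h+1-\delta)$.

The algebra $D$ is free over $D'$ on the elements $\eps^i\eta^l$ with $i\le h$ and $l\le1$. Its socle is spanned by $(v_1\cdots v_n)^s\eps^h\eta$, of degree $(s,0)$. Let $\Phi$ be the coefficient of this element. The piece $D_{(j,0)}$ is the sum of
$$\eps^jD'_j\quad(\text{if }0\le j\le h)\qquad\text{and}\qquad\eps^{j-h-1+\delta}\eta D'_{j+\tau}\quad(\text{if }h+1-\delta\le j\le s).$$
Put $x_i=\eps v_i\in C_1$. Since $\eps^s=u\eps^h\eta$, we have $\Phi(x^\alpha)=\lambda_H(x^\alpha)$ for all $\alpha$.

If $s\ge3$, then the $x_i$ span $C_1$, and we can choose the remaining generators of $C$ homogeneous of weight at least two. The dual generator defined by $\Phi$ is weighted homogeneous of weight $s$. Its monomials involving a remaining variable have degree less than $s$. This proves (i).

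Under the hypothesis of (ii), $\dim C_j=\dim(B_H)_j$ for $j<s/2$, and by symmetry also for $j>s/2$. The subalgebra $k[x]\subset C$ surjects onto $B_H$. Comparing dimensions, it is isomorphic to $B_H$ and it contains $C_j$ for all $j\neq s/2$. Its orthogonal complement is therefore a $B_H$-submodule concentrated in degree $s/2$, and Lemma \ref{squares} applies.
\end{proof}

We now use a linear code to separate $C$ from the rest of $D$.

\begin{proposition}\label{code}
Let $D$ and $C\cong B_K$ be as in Lemma \ref{diagonal}, and let $d\ge2$. Then $K^{(q)}$ has a $d$-dimensional model for some $q$.
\end{proposition}
\begin{proof}
Choose a prime $p\equiv1\pmod s$ such that $p>d+1$ and $p>|t|$ whenever $D_{(j,t)}\ne0$. Let $E$ be a finite field of characteristic $p$, let $\Tr:E\to\FF_p$ be the trace, and let $W=\FF_p^{E^*}$. For $c\in\FF_p$ we denote by $[c]$ its representative in $\{0,\dots,p-1\}$, and we use the same notation coordinatewise in $W$.

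Let $W_0\subset W$ be the space of the words $(\Tr g(a))_{a\in E^*}$, where $g\in E[T]$, $g(0)=0$ and $\deg g\le d$. By interpolation, $W_0$ surjects onto any $d$ coordinates. We also set
$$\mathbf b=(\Tr a^{d+1})_{a\in E^*},\qquad \mathbf w=\tfrac{p-1}{s}\,(1,\dots,1).$$

For a non-trivial additive character $\chi$ of $E$ and a non-constant $g$ of degree at most $d+1<p$, Weil's bound gives $|\sum_{a\in E}\chi(g(a))|\le d\sqrt{|E|}$, see \cite[Theorem 5.38]{LN97}. So the values of $\Tr g$ become uniformly equidistributed in $\FF_p$ as $|E|\to\infty$. We take $E$ so large that $|E|\geq 7$, $\mathbf b\notin W_0$, and
\begin{equation}\label{mean}
\text{the mean of the coordinates of }[j\mathbf w+\mathbf c]\text{ exceeds }\Big(\frac12-\frac1{4s}\Big)(p-1)
\end{equation}
for all $j\in\mathbb Z$ and all non-zero $\mathbf c\in W_0\oplus\FF_p\mathbf b$.

Choose linear forms $\ell_a\in R$, $a\in E^*$, any $d$ of which are independent, and let
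$$S=R[y_a:a\in E^*]/(y_a^p-\ell_a)\otimes_kD .$$
We grade $S$ by the group $W/W_0$. The ring $R$ has degree zero, $y_a$ has the class of the $a$-th coordinate vector, and $D_{(j,t)}$ has degree $-j\mathbf w-t\mathbf b$. Let $A_0$ be the part of degree zero. It is free over $R$, and
$$\overline A=A_0/\m A_0=\bigoplus y^{[\mathbf c]}D_{(j,t)},$$
where the sum is over the triples $(\mathbf c,j,t)$ with $\mathbf c-j\mathbf w-t\mathbf b\in W_0$. We show that $A_0$, with a basis adapted to this sum, is the required model.

A prime $\mathfrak p\ne\m$ of $R$ contains fewer than $d$ of the $\ell_a$. The degrees of the remaining $y_a$ generate $W/W_0$, so every homogeneous component of $S_{\mathfrak p}$ contains a unit. Hence $S_{\mathfrak p}$ is obtained from $(A_0)_{\mathfrak p}$ by adjoining $p$-th roots of units, and it is a finite \'etale extension. Since the fibers of $S$ are complete intersections, condition (2) of Definition \ref{model} follows.

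The socle of the complete intersection $S/\m S$ is $\prod_ay_a^{p-1}\cdot\Soc(D)$, and it has degree zero. The corresponding homogeneous Frobenius functional therefore restricts to a Frobenius functional $\Phi$ on $\overline A$. We call a summand of $\overline A$ \emph{special} if $\mathbf c=j\mathbf w$. This forces $t\equiv0\pmod p$, so $t=0$. The special summands form the subalgebra
$$\bigoplus_{j=0}^sy^{j\mathbf w}D_{(j,0)}\cong C .$$
Let $Q$ be the sum of the other summands.

Suppose that $\Phi$ does not vanish on a product of elements taken from summands $(\mathbf c_i,j_i,t_i)$. Then
$$\sum[\mathbf c_i]=(p-1,\dots,p-1),\qquad\sum j_i=s,$$
so $\sum(\mathbf c_i-j_i\mathbf w)=0$. In particular the number of non-special factors is not one, and $Q=C^\perp$.

Suppose moreover that there are three factors, all in $\m_C\oplus Q$, and that one of them is in $Q$. Then at least two are in $Q$. By (\ref{mean}) the mean of the coordinates of $\sum[\mathbf c_i]$, divided by $p-1$, exceeds
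$$2\Big(\frac12-\frac1{4s}\Big)+\frac1s\qquad\text{or}\qquad3\Big(\frac12-\frac1{4s}\Big),$$
according to whether the third factor is special or not. Both numbers are greater than $1$, a contradiction. By Lemma \ref{squares}, $\overline A\cong B_{K^{(q)}}$.

Finally, by (\ref{mean}) each basis element other than $1$ involves at least two of the $y_a$. If it occurs in a product with a non-zero coefficient of $1$, that coefficient is divisible by the corresponding $\ell_a$. This gives (3) and completes the proof of (1).
\end{proof}

\begin{theorem}\label{higher}
Let $d\ge2$. Each of the following polynomials lifts to a $d$-dimensional complete normal Gorenstein domain with an isolated singularity.

\noindent
(i) $H^{(q)}$ for some $q$, where $H$ is any non-constant polynomial of degree at most three.

\noindent
(ii) $H^{(q)}$ for some $q$, where $H$ is any form of degree $s\ge2$ which is not annihilated by a non-zero form of degree $\le s/2$. In particular $H$ can be a general form.

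\noindent
(iii) $H+G$ for some polynomial $G$ in more variables with $\deg G<s$, where $H$ is any form of degree $s\ge3$.
\end{theorem}
\begin{proof}
Parts (ii) and (iii) follow from Lemma \ref{diagonal}, Proposition \ref{code} and Proposition \ref{perturb}.

For (i) we may assume $\deg H\ge2$, after adding a square. A Gorenstein algebra of socle degree two is the algebra of a non-degenerate quadric. By \cite{ER12}, see also \cite[Proposition 4.5]{CJN15}, one of socle degree three is isomorphic to $B_{K^{(q')}}$, where $K$ is a cubic form which is not annihilated by a linear form. In both cases (ii) applies.
\end{proof}

\section{Examples and applications}

We begin by showing that the squares cannot be omitted.

\begin{example}
Let $H$ be a general cubic in six variables. The algebra $B_H$ has Hilbert function $(1,6,6,1)$ and is not smoothable, \cite{Iar84}. If $H$ lifted to a reduced ring $A$, then $A$ would be a flat family over $R$ with \'etale generic fiber and closed fiber $B_H$. So $H$ lifts to no reduced ring of any dimension. On the other hand, for every $d\ge2$ some $H^{(q)}$ lifts to an isolated singularity of dimension $d$.
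\end{example}

\begin{example}
For $H=X_1X_2X_3$ the complete intersection of Lemma \ref{diagonal} is
$$D=k[v_1,v_2,v_3,\eps,\eta]/(v_1^4,\ v_2^4,\ v_3^4,\ \eps^2-v_1^2v_2^2v_3^2\eta,\ \eta^2).$$
The elements $x_i=\eps v_i$ satisfy $x_i^2=0$, and $x_1x_2x_3=v_1^3v_2^3v_3^3\eps\eta$ spans the socle. Hence $C=k[x_1,x_2,x_3]/(x_1^2,x_2^2,x_3^2)=B_H$. For any other cubic in three variables only the coefficient of $\eta$ in the fourth equation changes.
\end{example}

If $\deg H\ge2$, the algebra $B_{H^{(q)}}$ modulo its socle is the fiber product over $k$ of $B_H/\Soc(B_H)$ and $k[y_1,\dots,y_q]/(y)^2$. This allows us to transfer invariants from Artinian algebras to normal domains.

\begin{corollary}
Let $(1,h_1,h_2,\dots,h_s)$, $s\ge2$, be the Hilbert function of an Artinian Gorenstein local $k$-algebra. For some $q$, the sequence $(1,h_1+q,h_2,\dots,h_s)$ is the Hilbert function of an Artinian reduction of a two-dimensional normal Gorenstein domain.
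\end{corollary}
\begin{proof}
This follows from Theorem \ref{surfaces} and the description above.
\end{proof}

We denote by $P_A(t)=\sum_i\dim_k{\rm Tor}^A_i(k,k)\,t^i$ the Poincar\'e series of a local ring $A$.

\begin{corollary}
Let $B$ be an Artinian Gorenstein local $k$-algebra of embedding dimension at least two. Suppose that $d=2$, or that $d\geq 2$ and $\m_B^4=0$. There is a $d$-dimensional normal Gorenstein domain $A$ with an isolated singularity such that, for some $q$,
$$P_A(t)=\frac{(1+t)^d\,P_B(t)}{1-q\,t\,P_B(t)}.$$
In particular, in every dimension $d\ge2$ there is a Gorenstein isolated singularity whose Poincar\'e series is transcendental.
\end{corollary}
\begin{proof}
Write $B=B_H$, and let $A$ be the lift of $H^{(q)}$ given by Theorem \ref{surfaces} or Theorem \ref{higher}. Let $C=B_{H^{(q)}}$. Since the regular sequence is part of a minimal system of generators of $\m_A$, we have $P_A=(1+t)^dP_C$.

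By \cite{LA78}, passing to the quotient by the socle subtracts $t^2$ from both $1/P_B$ and $1/P_C$. By \cite{DK75}, taking the fiber product with $k[y_1,\dots,y_q]/(y)^2$ subtracts $qt$ from the inverse of the Poincar\'e series. Hence $1/P_C=1/P_B-qt$, which gives the formula. For the last assertion we take for $B$ the Gorenstein algebra of socle degree three with transcendental Poincar\'e series constructed by B{\o}gvad, \cite{Bog83}.
\end{proof}

\begin{remark}\label{open}
We do not know whether, for every $H$ and every $d\ge3$, some $H^{(q)}$ lifts to an isolated singularity of dimension $d$. Proposition \ref{perturb} and the doubling in the proof of Theorem \ref{surfaces} work in any dimension. What is missing is an analogue of Proposition \ref{curve} over $\PP^{d-1}$ in which $\cB$ is a direct sum of line bundles.
\end{remark}

\end{document}
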